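\documentclass[12pt]{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax

\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Scaling limit and anomalous moments of the work after quenches at quantum transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the work done by a small quench at a quantum transition has been conjectured to obey a dynamic finite-size scaling law, together with all its moments. We prove the law for the distribution and show that it fails for the higher moments. We construct the scaling limit for the critical Ising ring in a longitudinal field, which is not integrable, for the first-order transitions of the same model, and for the hard-core Bose-Hubbard ring. The construction covers arbitrary scaled fields, finite temperatures and time-dependent protocols. After a sudden quench at the Ising critical point, the limiting distribution has a power-law tail of index $11/4$, whose amplitude we compute exactly. The absolute moment of order $k$ obeys the scaling law if and only if $k<11/4$. At the first-order transitions it does so if and only if $k\le 2$. In all three cases the third moment violates scaling, and we determine its leading behavior.
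\end{abstract}

\section{Introduction}

Quantum simulators can follow the coherent evolution of a many-body system after a change of its couplings. This has made the dynamics near quantum transitions a subject of both theory and experiment~\cite{PSSV}. One of the basic quantities in such a process is the work done on the system. It is a random variable defined by two energy measurements~\cite{TLH,CHT}, its statistics carries signatures of criticality~\cite{Silva}, and its characteristic function can be measured by interferometry~\cite{Dorner}. Since the available systems are small, it is important to know how this statistics depends on the size $L$.

Nigro, Rossini and Vicari~\cite{NRV} addressed this question within dynamic finite-size scaling (DFSS)~\cite{PRV}. They conjectured that the work $W$, in units of the gap $\Delta$ at the transition, has a limiting distribution when $L\to\infty$ at fixed scaling variables, at both continuous and first-order quantum transitions (CQTs and FOQTs). They inferred that $\langle W^k\rangle\sim\Delta^k$ for every $k$. Their evidence came from numerical data for the first two moments and for the characteristic function, and from a two-level truncation at FOQTs. In the later review~\cite{RV} the scaling law remains a working hypothesis. It is again applied to all moments for longitudinal-field quenches of Ising systems, while analytic terms are noted to dominate for transverse-field quenches.

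A competition between critical and regular terms has also been found in adiabatic perturbation theory~\cite{DGP}, and for the work cumulants of independent quasiparticles~\cite{Fei} and of Gaussian field theories~\cite{QXQ}. In particular, Ref.~\cite{Fei} finds that the $k$th cumulant after a sudden quench changes its behavior at $(d+kz)\nu=2$. Formally inserting the exponents $d=z=1$ and $\nu=8/15$ of the Ising chain in a longitudinal field gives $k=11/4$, although this model has no independent quasiparticles. Conformal perturbation theory likewise indicates that the response to fast quenches is governed by the ultraviolet fixed point~\cite{DGM,DS}.

The closest exact results concern equilibrium. The classical planar Ising model has a Euclidean scaling limit in a magnetic field~\cite{CGN}. For the critical quantum chain at zero field, Liu~\cite{Liu} has shown that each matrix element of the spin converges to that of the Ising conformal field theory (CFT). These matrix elements are the input of truncated Hamiltonian studies of spectra and quenches~\cite{YZ,Rakovszky}. However, convergence of individual matrix elements does not control the number of states, exponential in $L$, to which a longitudinal field couples. To our knowledge, the existence of the DFSS limit of the work has not been proved at any nonintegrable CQT.

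Here we supply the missing control, without expanding in the field. We prove that the DFSS limit of the work distribution exists at the three transitions of homogeneous chains examined in Ref.~\cite{NRV}. We also show that the conjectured scaling of the moments is false at all three, starting at the latest from the third moment. For the Ising ring we determine exactly which moments scale, and at the CQT we obtain the exact tail of the scaling function. The main tools are two estimates that are uniform in $L$. The first bounds the squared magnetization of any region by the Hamiltonian. The second combines this bound with locality to limit the weight that a quench sends to high energies.

Section~\ref{sec:setting} defines the protocols and the scaling variables. In Sec.~\ref{sec:general} we give three conditions under which the DFSS limit exists. Section~\ref{sec:ising} treats the Ising ring, at its CQT (Sec.~\ref{sec:cqt}), where the main results are found, and along its FOQT line (Sec.~\ref{sec:foqt}). Section~\ref{sec:bh} treats the Bose-Hubbard ring. In Sec.~\ref{sec:summary} we summarize and list what remains open.

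\section{Quench protocols and scaled work distribution}
\label{sec:setting}

We consider Hamiltonians $H(\lambda)=H_c-\lambda M$, where $H_c$ is at a quantum transition and has ground-state energy $E_0$. Let $\Delta=\Delta(L)$ be the scale of its lowest excitations. Following Ref.~\cite{NRV}, we measure work, temperature and time through
\begin{equation}
\omega=W/\Delta,\qquad \tau=T/\Delta,\qquad \theta=\Delta\, t ,
\end{equation}
and we use a scaled field $\kappa\propto\lambda$, specified below for each model. We define the operators $K_L$ and $V_L$ by
\begin{equation}
\frac{H(\lambda)-E_0}{\Delta}=K_L-\kappa V_L\equiv K_L(\kappa).
\end{equation}
The eigenvalues and eigenvectors of $K_L(\kappa)$ are denoted by $\epsilon_n(\kappa)$ and $|n_\kappa\rangle$.

The system starts in the Gibbs state $\rho_L$ of $K_L(\kappa_0)$, with weights $p_m\propto e^{-\epsilon_m(\kappa_0)/\tau}$. For $\tau=0$ it starts in the ground state. The field then follows a function $\kappa_p(\theta)$, $0\le\theta\le\theta_p$, and is finally set to $\kappa$. We allow any $L$-independent function $\kappa_p$ of bounded variation, which includes ramps and double quenches. A sudden quench corresponds to $\theta_p=0$. If $U_L$ is the evolution operator, the scaled work has the distribution
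\begin{equation}
{\cal P}_L(\omega)=\sum_{m,n}p_m\,|\langle n_\kappa|U_L|m_{\kappa_0}\rangle|^2\,
\delta\big[\omega-\epsilon_n(\kappa)+\epsilon_m(\kappa_0)\big].
\label{PL}
\end{equation}

The conjecture of Ref.~\cite{NRV} consists of two statements about the limit $L\to\infty$:
\begin{equation}
{\cal P}_L\to{\cal P},\qquad\qquad
\langle\omega^k\rangle\to\int d\omega\,\omega^k\,{\cal P}(\omega)\quad\text{(finite)}.
\label{conj}
\end{equation}
Since ${\cal P}_L$ is a sum of delta functions, we read the first as weak convergence to a probability measure. This means convergence of the averages of all bounded continuous functions of $\omega$. It does not imply the second statement. For real $k>0$, we say that the moment of order $k$ {\em scales} if $\langle|\omega|^k\rangle$ converges to the corresponding moment of ${\cal P}$ and this is finite.

Sudden quenches obey a simple identity. Set $\psi_m=|m_{\kappa_0}\rangle$, $\epsilon_m=\epsilon_m(\kappa_0)$ and $\delta_\kappa=\kappa-\kappa_0$. Then $[K_L(\kappa)-\epsilon_m]\psi_m=-\delta_\kappa V_L\psi_m$. Hence, for any function $f$,
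\begin{equation}
\langle\omega^2f(\omega)\rangle=\delta_\kappa^2\sum_m p_m\,
\langle V_L\psi_m|\,f\big(K_L(\kappa)-\epsilon_m\big)\,|V_L\psi_m\rangle .
\label{ident}
\end{equation}
Taking $f=1$ and $f(\omega)=\omega$ gives
\begin{equation}
\langle\omega^2\rangle=\delta_\kappa^2\langle V_L^2\rangle,\qquad
\langle\omega^3\rangle=\delta_\kappa^2S_L-\delta_\kappa^3\langle V_L^3\rangle,
\label{m23}
\end{equation}
where operators are averaged in $\rho_L$, and
\begin{equation}
S_L=\sum_mp_m\langle V_L\psi_m|K_L(\kappa_0)-\epsilon_m|V_L\psi_m\rangle
=\tfrac12\big\langle[V_L,[K_L,V_L]]\big\rangle
\label{fsum}
\end{equation}
is the usual $f$-sum rule.

In the following, $C$ and $C'$ denote positive constants that may change from line to line. They may depend on the model and on the fixed scaling variables, but never on $L$. The symbol $\approx$ means that the ratio of the two sides tends to one.

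\section{Existence of the dynamic finite-size scaling limit}
\label{sec:general}

\subsection{General conditions}
\label{sec:cond}

We label an orthonormal eigenbasis of $K_L$ by elements $\alpha$ of a fixed countable set, such that each label is in use for all large $L$. The Hilbert spaces of all sizes are then subspaces of a single space $\ell^2$. We extend $V_L$, and all functions of $K_L(\kappa)$, by zero on the unused labels. Let $e^L_\alpha\ge0$ be the eigenvalues of $K_L$. We assume three conditions.
\begin{itemize}
\item[(a)] There is a constant $c$ such that $V_L^2\le c\,(K_L+1)$ for all $L$.
\item[(b)] Each $e_\alpha^L$ has a limit $e_\alpha\in[0,\infty]$. Moreover $e^L_\alpha\ge f_\alpha\ge0$, where $\sum_\alpha e^{-f_\alpha/\tau}<\infty$ for every $\tau>0$.
\item[(c)] The matrix element $\langle\alpha|V_L|\alpha'\rangle$ converges whenever $e_\alpha$ and $e_{\alpha'}$ are finite.
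\end{itemize}
Let ${\cal H}$ be the closed span of the labels with finite $e_\alpha$, and let $K$ and $V$ be the limiting matrices on ${\cal H}$.

{\em Under conditions (a)--(c), the operator $K(\kappa)=K-\kappa V$ is self-adjoint with discrete spectrum. For every protocol of bounded variation, ${\cal P}_L$ converges weakly to the distribution ${\cal P}$ obtained from Eq.~\eqref{PL} with $K$ and $V$ in place of $K_L$ and $V_L$. This holds for all $\tau>0$. It also holds for $\tau=0$ if the ground state of $K(\kappa_0)$ is nondegenerate.}

The proof uses standard operator theory~\cite{RS}, and occupies the next subsection.

\subsection{Convergence of the distribution}

By Fatou's lemma, the limit inherits condition (a) in the form $\|V\psi\|^2\le c\,\|(K+1)^{1/2}\psi\|^2$. The Kato-Rellich theorem then shows that $K(\kappa)$ is self-adjoint on the domain of $K$. Condition (a) also gives, for every $\varepsilon>0$,
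\begin{equation}
\pm V_L\le\varepsilon\,(K_L+1)+c/(4\varepsilon),
\label{formbound}
\end{equation}
and the same holds in the limit.

Fix $a\ge2+4c\kappa_*^2$, where $\kappa_*$ bounds the modulus of all the fields involved. We define
\begin{equation}
G(\kappa)=K_L(\kappa)+a,\qquad D_L=(K_L+a)^{-1/2}.
\end{equation}
Since $\|V_LD_L\|\le\sqrt c$ and $\|D_L\|\le a^{-1/2}$, we have $\|\kappa D_LV_LD_L\|\le1/2$. Therefore
\begin{gather}
1\le\tfrac12G(0)\le G(\kappa)\le\tfrac32G(0),
\label{compare}\\
G(\kappa)^{-1}=D_L\,(1-\kappa D_LV_LD_L)^{-1}D_L .
\label{resolvent}
\end{gather}

By (b), $D_L$ converges in norm to the compact operator $(K+a)^{-1/2}$, extended by zero outside ${\cal H}$. Each entry of $D_LV_LD_L$ also converges. This follows from (c) when both limiting energies are finite. Otherwise the entry tends to zero, because $\|V_LD_L\|\le\sqrt c$. If $\Pi$ projects on a finite set of labels, then
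\begin{equation}
\|(1-\Pi)D_LV_LD_L\|\le\sqrt c\,\sup_{\alpha\notin\Pi}(f_\alpha+a)^{-1/2},
\end{equation}
which can be made arbitrarily small, uniformly in $L$. The same bound holds for the adjoint. Hence $D_LV_LD_L$ converges in norm. By Eq.~\eqref{resolvent}, $G(\kappa)^{-1}$ converges in norm to the compact operator $[K(\kappa)+a]^{-1}$. It follows that
\begin{equation}
\big\|f\big(K_L(\kappa)\big)-f\big(K(\kappa)\big)\big\|\to0
\label{normconv}
\end{equation}
for every continuous function $f$ that vanishes at $+\infty$.

Next consider the initial state. For $\tau>0$, the operators $X_L=e^{-K_L(\kappa_0)/2\tau}$ converge in norm to a limit $X$. Their traces are uniformly bounded, by Eq.~\eqref{compare}, the min-max principle and (b). Thus
\begin{equation}
\|X_L^2-X^2\|_1\le\|X_L-X\|\,\big(\|X_L\|_1+\|X\|_1\big)\to0 ,
\end{equation}
and $\rho_L$ converges in trace norm to the Gibbs state $\rho$ of $K(\kappa_0)$. For $\tau=0$ the same conclusion follows from Eq.~\eqref{normconv} and nondegeneracy. Writing $\gamma_m=\epsilon_m+a$ for the eigenvalues of $G(\kappa_0)$, the same bounds give
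\begin{equation}
\sup_L\sum_mp_m\gamma_m^q<\infty\qquad\text{for every }q>0.
\label{gibbsmom}
\end{equation}

We turn to the evolution. Apply Eq.~\eqref{normconv} to $f(x)=e^{-i\theta x}/(x+a)$. Since the range of $[K(\kappa)+a]^{-1}$ is dense in ${\cal H}$, the operators $e^{-i\theta K_L(\kappa)}$ converge strongly on ${\cal H}$ to $e^{-i\theta K(\kappa)}$. This proves strong convergence of $U_L$ for step protocols.

A function $\kappa_p$ of bounded variation is a uniform limit of step functions $\kappa_p'$ whose variation is no larger. Along a step protocol, the expectation of the instantaneous $G$ is constant between jumps. By Eqs.~\eqref{formbound} and~\eqref{compare}, a jump of size $j$ multiplies it by at most $1+C|j|$. Its total growth is thus bounded in terms of the variation alone. Duhamel's formula and (a) then give
\begin{equation}
\|(U_L-U_L')\psi\|\le C\,\theta_p\,\sup_\theta|\kappa_p-\kappa_p'|\;\|(K_L+1)^{1/2}\psi\|,
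\end{equation}
where $U_L'$ is the evolution along $\kappa'_p$. For a finite combination $\psi$ of basis vectors of ${\cal H}$, this bound is uniform in $L$. We may therefore exchange the two limits. Thus $U_L$ converges strongly on ${\cal H}$ to the evolution operator $U$ of the limiting theory, defined as the limit of its step approximations.

The characteristic function of ${\cal P}_L$ is
\begin{equation}
\langle e^{is\omega}\rangle={\rm Tr}\big[e^{isK_L(\kappa)}\,U_L\,e^{-isK_L(\kappa_0)}\rho_L\,U_L^\dagger\big].
\end{equation}
The state converges in trace norm and the evolution operators converge strongly on ${\cal H}$. Hence this function converges, for every $s$, to the characteristic function of ${\cal P}$. L\'evy's continuity theorem completes the proof.

\subsection{Moments after a sudden quench}

By (a) and Eqs.~\eqref{m23}, \eqref{compare} and~\eqref{gibbsmom}, $\langle\omega^2\rangle$ is bounded. All moments of order $k<2$ therefore scale.

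For the third moment, (a) and Eq.~\eqref{compare} give
\begin{equation}
|\langle\psi_m|V_L^3|\psi_m\rangle|\le C\,\|V_L\psi_m\|\,\langle V_L\psi_m|G(\kappa_0)|V_L\psi_m\rangle^{1/2}.
\end{equation}
We sum over $m$, using the Cauchy-Schwarz inequality and Eqs.~\eqref{fsum} and~\eqref{gibbsmom}. The result is $|\langle V_L^3\rangle|\le C(S_L+C')^{1/2}$. Hence
\begin{equation}
\langle\omega^3\rangle=\delta_\kappa^2\,S_L+O(S_L^{1/2})\qquad\text{whenever }S_L\to\infty .
\label{third}
\end{equation}
The double commutator in $S_L$ is a sum of local operators, and its average need not follow the scaling law. We shall find that $S_L$ diverges in all three examples.

\section{Results for the quantum Ising ring}
\label{sec:ising}

\subsection{The model}
\label{sec:model}

On a ring of $L$ sites we take
\begin{equation}
H_c=-\sum_x\sigma^{(3)}_x\sigma^{(3)}_{x+1}-g\sum_x\sigma^{(1)}_x,\qquad M=\sum_x\sigma_x^{(3)},
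\end{equation}
where $\sigma^{(i)}$ are the Pauli matrices. The point $g=1$ is a CQT, and $0<g<1$ is a line of FOQTs. We denote the two lowest states of $H_c$ by $|0\rangle$ and $|1\rangle$, and choose $\Delta$ as their energy difference.

A direct computation gives
\begin{equation}
\tfrac12[M,[H_c,M]]=2g\sum_x\sigma_x^{(1)} .
\label{dcomm}
\end{equation}
To evaluate its average, recall that the ground-state energy per site tends to the differentiable function~\cite{Pfeuty}
\begin{equation}
e(g)=-\frac1\pi\int_0^\pi dq\,\sqrt{1+g^2-2g\cos q}.
\end{equation}
Under conditions (a)--(c), the initial state has $\langle H_c\rangle=E_0+O(\Delta)$. We use it as a trial state for the transverse field $g'$. Every limit point $m_1$ of $L^{-1}\sum_x\langle\sigma_x^{(1)}\rangle$ then obeys $e(g')\le e(g)-(g'-g)m_1$ for all $g'$. Consequently
\begin{equation}
L^{-1}\sum_x\langle\sigma^{(1)}_x\rangle\to m_1(g)=-e'(g)>0,\qquad m_1(1)=2/\pi .
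\label{m1}
\end{equation}

\subsection{Bounds from ferromagnetic inequalities}

By the Trotter formula, the imaginary-time ground-state correlations of $\sigma^{(3)}$ are limits of correlations of classical ferromagnets with pair interactions. They therefore satisfy the classical correlation inequalities. We draw two consequences, valid for every $g>0$ and on any finite lattice.

The first is an operator bound, in the spirit of the $\phi$-bounds of constructive field theory~\cite{GJ}. For a nonempty set $\Lambda$ of sites, let $M_\Lambda=\sum_{x\in\Lambda}\sigma^{(3)}_x$ and $s_\Lambda=\langle0|M_\Lambda^2|0\rangle$. Then
\begin{equation}
M_\Lambda^2\le s_\Lambda\,(2+8K_L).
\label{opbound}
\end{equation}
Thus one equal-time correlator of the ground state controls the magnetization in every state.

To prove this we use Newman's Gaussian inequality~\cite{Newman}. It states that, at zero field, a $2n$-point spin correlation is at most the sum over all pairings of products of two-point functions. Let $\xi(t)$ be the centered Gaussian process with covariance
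\begin{equation}
Q(t)=\langle0|M_\Lambda e^{-|t|K_L}M_\Lambda|0\rangle\le s_\Lambda e^{-|t|}.
\end{equation}
The inequality holds because $M_\Lambda|0\rangle$ is orthogonal to $|0\rangle$ and the gap of $K_L$ equals one. On an interval $[0,\ell]$, the covariance operator has eigenvalues $\mu_i\le2s_\Lambda$, with $\sum_i\mu_i=\ell s_\Lambda$. Applying Newman's inequality to each term of the Dyson series gives
\begin{align}
\langle0|e^{-\ell\,[K_L-M_\Lambda^2/(8s_\Lambda)]}|0\rangle
&\le\mathbb E\,\exp\Big[\frac1{8s_\Lambda}\int_0^\ell dt\,\xi(t)^2\Big]\nonumber\\
&=\prod_i\Big(1-\frac{\mu_i}{4s_\Lambda}\Big)^{-1/2}\le e^{\ell/4}.
\end{align}
In the last step we used $(1-y)^{-1/2}\le e^y$ for $0\le y\le1/2$. By the Perron-Frobenius theorem, both $|0\rangle$ and the ground state of $K_L-M^2_\Lambda/(8s_\Lambda)$ are strictly positive in the $\sigma^{(3)}$ basis, so they overlap. Letting $\ell\to\infty$ gives $K_L-M_\Lambda^2/(8s_\Lambda)\ge-1/4$, which is Eq.~\eqref{opbound}.

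The second consequence is the known fact that a field cannot decrease the gap~\cite{Simon,GRS}:
\begin{equation}
\epsilon_1(\kappa)-\epsilon_0(\kappa)\ge1 .
\label{gap}
\end{equation}
We recall the argument, taking $\kappa\ge0$ by symmetry. Let $h$ be the ratio of a real first-excited wave function to the ground-state wave function. Its connected imaginary-time autocorrelation is $e^{-(\epsilon_1-\epsilon_0)t}$. For a large enough number $J$, both $JM+h$ and $JM-h$ are increasing functions of the spins. Increasing functions are positively correlated~\cite{FKG}, so the connected autocorrelation of $h$ is at most $J^2$ times that of $M$. By the GHS inequality~\cite{GHS}, the latter is at most its zero-field value, which is bounded by $L^2e^{-t}$. Letting $t\to\infty$ gives Eq.~\eqref{gap}.

Together with Eq.~\eqref{normconv}, this shows that the limiting ground state is nondegenerate. The result of Sec.~\ref{sec:cond} therefore applies to the Ising ring also at $\tau=0$.

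\subsection{Work statistics at the continuous transition}
\label{sec:cqt}

We set $g=1$ and $\kappa=\lambda L^{15/8}$, so that $V_L=M/(\Delta L^{15/8})$. We let $L\to\infty$ through even values. For all real $\kappa_0$ and $\kappa$, and all $\tau\ge0$, we prove the following statements.

\begin{itemize}
\item[(i)] For every protocol of bounded variation, ${\cal P}_L$ converges weakly to the work distribution ${\cal P}$ of the Ising CFT on a circle, perturbed by its spin field.

\item[(ii)] After a sudden quench with $\kappa\ne\kappa_0$, the limit has the tail
\begin{equation}
\int_\Omega^\infty d\omega\,{\cal P}(\omega)\approx
\frac{128\,(2\pi)^{1/4}{\cal A}}{11\,\pi^2\,\Gamma(1/8)^2}\;
\frac{(\kappa-\kappa_0)^2}{\Omega^{11/4}},\qquad\Omega\to\infty.
\label{tail}
\end{equation}
Here ${\cal A}=G_B(1/2)\,G_B(3/2)=0.6450\ldots$, and $G_B$ is the Barnes function.

\item[(iii)] After such a quench, the moment of order $k$ scales for $0<k<11/4$. For every $k\ge11/4$ one has $\langle|W|^k\rangle/\Delta^k\to\infty$.

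\item[(iv)] After such a quench, the third moment is not of order $L^{-3}$, but behaves as
\begin{equation}
\langle W^3\rangle\approx\frac4\pi\,(\kappa-\kappa_0)^2\,L^{-11/4}.
\label{w3cqt}
\end{equation}
More generally, for each $k\ge3$ and large $L$, $\langle|W|^k\rangle\ge C'L^{-11/4}$.
\end{itemize}

\subsubsection{The scaling limit.}

We use the following exact results for the zero-field chain. All of them can be found in Ref.~\cite{Liu}, whose Hamiltonian is unitarily equivalent to $H_c/2$.

The gap is $\Delta=2\tan(\pi/4L)$. The eigenstates are fermionic Fock states of definite momentum. The modes have momenta $2\pi n/L$ and energies $4|\sin(\pi n/L)|$, with $-L/2<n\le L/2$. In the sector that is even under spin reversal, an even number of modes with half-integer $n$ is occupied. In the odd sector, an odd number of modes with integer $n$ is occupied, and the energy is shifted by $\Delta$. For fixed occupied mode numbers, the matrix elements of $\sigma_0^{(3)}/|\langle1|\sigma_0^{(3)}|0\rangle|$ converge to those of the unit-normalized spin field $\sigma(0)$ of the CFT on a circle of length $2\pi$. Finally,
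\begin{equation}
|\langle1|\sigma^{(3)}_0|0\rangle|^2\approx{\cal A}\,(2\pi/L)^{1/4}.
\end{equation}

We label the states by their occupied mode numbers. Each mode contributes at least $4|n|$ to $K_L$, and $8|n|$ in the limit. This gives condition (b). The sum over sites in $M$ selects states of equal momentum, so condition (c) holds as well. The limiting operators are
\begin{equation}
K=8(L_0+\bar L_0),\qquad V=u\int_0^{2\pi}\frac{dx}{2\pi}\,\sigma(x),\qquad
u^2=\frac{4(2\pi)^{1/4}{\cal A}}{\pi^2},
\label{KV}
\end{equation}
where $L_0$ and $\bar L_0$ are the Virasoro generators.

For condition (a) we need a bound on $Y(r)=\langle0|\sigma^{(3)}_0\sigma^{(3)}_r|0\rangle$ that is uniform in $L$. Set $\chi=\pi/(2L)$. Wick's theorem~\cite{LSM,Pfeuty} and Cauchy's determinant formula give
\begin{gather}
Y(r)=\det_{1\le i,j\le r}\frac1{L\sin[(2j-2i+1)\chi]}
=(L\sin\chi)^{-r}\prod_{j=1}^{r-1}e^{(r-j)w_j},\\
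w_j=-\ln\Big[1-\frac{\sin^2\chi}{\sin^2(2j\chi)}\Big]\ge\frac1{4j^2}.
\end{gather}
The inequality follows from $|\sin(2j\chi)|\le2j\sin\chi$. The second difference of $\ln Y(r)$ is $w_r=w_{L-r}$, and $Y(0)=Y(L)=1$. Solving this difference equation for $1\le r\le L/2$, we find
\begin{equation}
\ln Y(r)=-\frac12\sum_{j=1}^{L-1}\min(r,j,L-j)\,w_j\le-\sum_{j=1}^{r-1}\frac1{4j}\le-\frac14\ln r .
\end{equation}
Hence $s_\Lambda\le C|\Lambda|^{7/4}$ for every arc $\Lambda$ of the ring, and Eq.~\eqref{opbound} becomes
\begin{equation}
M_\Lambda^2\le C\,|\Lambda|^{7/4}(K_L+1).
\label{arc}
\end{equation}
For the whole ring this is condition (a). Statement (i) follows from Sec.~\ref{sec:cond}.

\subsubsection{The weight at high energies.}

We measure the weight above an energy $\Omega>0$ with the function $\phi_\Omega(x)=x/(x+\Omega)$. It is operator monotone: $0\le A\le B$ implies $\phi_\Omega(A)\le\phi_\Omega(B)$. Let $G$ be either $G(0)$ or $G(\kappa_0)$. We claim that
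\begin{equation}
\langle V_L\psi|\phi_\Omega(G)|V_L\psi\rangle\le C\,\Omega^{-3/4}\,\|G^{5/4}\psi\|^2,
\label{uv}
\end{equation}
with $C$ independent of $L$, of $\Omega$ and of the vector $\psi$. The proof extracts a positive-frequency correlation from a commutator, as in the clustering theorems of Refs.~\cite{HK,NS}. Here Eq.~\eqref{arc} controls the commutator inside the light cone.

Let operators evolve with the lattice Hamiltonian that corresponds to $G$. The Lieb-Robinson bound~\cite{LR,HK,NS} states that, for $t\ge0$,
\begin{equation}
\big\|[\sigma_x^{(3)}(t),\sigma_y^{(3)}]\big\|\le C\,(e^{vt}-1)\,e^{-|x-y|},
\label{LRb}
\end{equation}
where $|x-y|$ is the distance on the ring and $v\ge1$ is independent of $L$. We first show that
\begin{equation}
|\langle\psi|[M(t),M]|\psi\rangle|\le C\,L\,t^{3/4}\,\langle\psi|G|\psi\rangle .
\label{commM}
\end{equation}
For $t\le1$ this follows by summing Eq.~\eqref{LRb} over $x$ and $y$. For $t>1$, let $R=\lceil vt\rceil$. If $R\le L$, we cut the ring into arcs of lengths between $R$ and $2R$. Otherwise we regard the ring as a single arc. Pairs of arcs that are neither equal nor adjacent are farther apart than $R$. By Eq.~\eqref{LRb}, they contribute at most $CL\|\psi\|^2$ in total. Each of the remaining pairs $\Lambda,\Lambda'$ contributes at most
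\begin{equation}
2\,\|M_\Lambda e^{-i\theta G}\psi\|\,\|M_{\Lambda'}\psi\|\le C\min(R,L)^{7/4}\,\langle\psi|G|\psi\rangle,
\end{equation}
where $\theta=\Delta t$. Here we used Eqs.~\eqref{arc} and~\eqref{compare}, and the conservation of $G$. There are at most $3L/\min(R,L)$ such pairs, which proves Eq.~\eqref{commM}.

Since $\Delta\approx\pi/(2L)$, the size drops out when this bound is written in scaled variables:
\begin{equation}
\big|{\rm Im}\,\langle V_Le^{-i\theta G}\psi|\,e^{-i\theta G}\,|V_L\psi\rangle\big|\le C\,\theta^{3/4}\langle\psi|G|\psi\rangle .
\end{equation}
We now replace $e^{-i\theta G}\psi$ by $\psi$ in the bra. By (a) and $|e^{ix}-1|\le2|x|^{3/4}$, the error is at most $C\theta^{3/4}\|G^{5/4}\psi\|\,\|G^{1/2}\psi\|$. Since $G\ge1$, we obtain
\begin{equation}
|\langle V_L\psi|\sin(\theta G)|V_L\psi\rangle|\le C\,\theta^{3/4}\,\|G^{5/4}\psi\|^2 .
\end{equation}
We multiply by $e^{-\Omega\theta}/\theta$ and integrate over $\theta>0$. This gives Eq.~\eqref{uv}, because
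\begin{equation}
\int_0^\infty\frac{d\theta}\theta\,e^{-\Omega\theta}\sin(\theta x)=\arctan\frac x\Omega\ge\phi_\Omega(x)\qquad(x\ge0).
\end{equation}

We apply Eq.~\eqref{uv} to the eigenvectors $\psi_m$ of $G(\kappa_0)$. By Eq.~\eqref{compare}, both $G(0)$ and $G(\kappa)$ are at most $3G(\kappa_0)$. Operator monotonicity and $\phi_\Omega(3x)\le3\phi_\Omega(x)$ give
\begin{equation}
\langle V_L\psi_m|\phi_\Omega(G')|V_L\psi_m\rangle\le C\,\Omega^{-3/4}\gamma_m^{5/2},\qquad G'=G(0),\;G(\kappa).
\label{uvm}
\end{equation}
An outcome $\omega>\Omega$ corresponds to an eigenvalue of $G(\kappa)$ above $\Omega$, where $\phi_\Omega\ge1/2$. Its probability is therefore bounded by Eqs.~\eqref{ident} and~\eqref{uvm}. An outcome $\omega<-\Omega$ requires $\gamma_m>\Omega$. Using Eq.~\eqref{gibbsmom} in both cases, we find
\begin{equation}
{\rm Prob}_L\,(|\omega|>\Omega)\le C\,\Omega^{-11/4}\qquad\text{for all }L\text{ and }\Omega .
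\label{unitail}
\end{equation}
Thus $|\omega|^k$ is uniformly integrable for $k<11/4$, and these moments scale. This is the first half of (iii).

\subsubsection{The tail of the scaling function.}

We first show that the initial state is regular enough for Eq.~\eqref{uv} to be used with $G=G(0)$. We insert Eq.~\eqref{uvm} into the representation $x^{1/2}=\pi^{-1}\int_0^\infty d\Omega\,\Omega^{-1/2}\phi_\Omega(x)$, using instead $\phi_\Omega\le1$ for $\Omega<1$. This gives $\|G(0)^{1/4}V_L\psi_m\|^2\le C\gamma_m^{5/2}$. The eigenvalue equation $G(0)\psi_m=\gamma_m\psi_m+\kappa_0V_L\psi_m$ then gives $\|G(0)^{5/4}\psi_m\|^2\le C\gamma_m^{5/2}$. We sum over $m$ and apply Fatou's lemma in the basis $|\alpha\rangle$, obtaining
\begin{equation}
{\rm Tr}\,\big[\rho\,(K+a)^{5/2}\big]<\infty .
\label{regular}
\end{equation}

For the rest of this derivation, $G(\kappa)$, $\psi_m$, $\gamma_m$ and $p_m$ refer to the limiting theory. There, Eq.~\eqref{uv} with $G=G(0)$ holds for finite combinations of basis vectors, again by Fatou's lemma. By continuity it holds on the whole domain of $G(0)^{5/4}$.

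We use Karamata's Abelian and Tauberian theorems (Secs.~1.6 and 1.7 of Ref.~\cite{BGT}). For a finite positive measure $\nu$ on $[0,\infty)$ and $b>0$, the following are equivalent:
\begin{align}
\nu\big((\Omega,\infty)\big)&\approx b\,\Omega^{-3/4}, &&\Omega\to\infty,\label{K1}\\
\textstyle\int\nu(dx)\,x\,e^{-tx}&\approx\tfrac34\,\Gamma(1/4)\,b\,t^{-1/4}, &&t\to0^+,\label{K2}\\
\textstyle\int\nu(dx)\,\phi_\Omega(x)&\approx\Gamma(1/4)\,\Gamma(7/4)\,b\,\Omega^{-3/4}, &&\Omega\to\infty.\label{K3}
\end{align}

Let $\psi$ first be a normalized finite combination of basis vectors. The CFT correlator $\langle\psi|\sigma(x)e^{-tK/8}\sigma(x')|\psi\rangle$ is smooth up to $t=0$, away from $x=x'$. Near coincident points, the operator product expansion $\sigma\times\sigma=1+\varepsilon$~\cite{BPZ,DMS} gives it the form
\begin{equation}
r^{-1/4}F_1+r^{3/4}F_2,\qquad r^2=(x-x')^2+t^2,
\end{equation}
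where $F_1$ and $F_2$ are smooth, and $F_1=1$ at $r=0$. Its derivative in $t$ is therefore $-\tfrac14\,t\,r^{-9/4}+O(r^{-1/4})$. Integrating over $x$ and $x'$, we get
\begin{align}
-\frac d{dt}\langle V\psi|e^{-tK/8}|V\psi\rangle
&=\frac{u^2}{8\pi}\int_{-\infty}^{\infty}\frac{t\,dx}{(x^2+t^2)^{9/8}}+O(1)\nonumber\\
&=\frac{u^2\,\Gamma(5/8)}{\sqrt\pi\,\Gamma(1/8)}\,t^{-1/4}+O(1).
\end{align}
We rescale $t$ by 8 and use $\Gamma(1/8)\Gamma(5/8)=2^{3/4}\sqrt\pi\,\Gamma(1/4)$. The spectral measure of $K$ in the vector $V\psi$ then satisfies Eq.~\eqref{K2}, with
\begin{equation}
b=\frac{32\,u^2}{3\,\Gamma(1/8)^2}.
\label{bval}
\end{equation}
A shift by $a$ does not affect Eq.~\eqref{K1}. Hence Eq.~\eqref{K3} gives, for any finite combination $\psi$,
\begin{equation}
\lim_{\Omega\to\infty}\Omega^{3/4}\,\langle V\psi|\phi_\Omega\big(G(0)\big)|V\psi\rangle=\Gamma(1/4)\,\Gamma(7/4)\,b\,\|\psi\|^2 .
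\label{limform}
\end{equation}

The expressions under the limit are nonnegative quadratic forms in $\psi$. By Eq.~\eqref{uv}, they are bounded by $C\|G(0)^{5/4}\psi\|^2$ uniformly in $\Omega$. By density, Eq.~\eqref{limform} thus holds on the whole domain of $G(0)^{5/4}$. By Eq.~\eqref{regular}, this domain contains every $\psi_m$ with $p_m>0$.

We next replace $G(0)$ by the post-quench operator $G(\kappa)$. By Eq.~\eqref{formbound}, for any $\varepsilon>0$, each of the two is at most $1+\varepsilon$ times the other, plus a constant $C_\varepsilon$. Moreover
\begin{equation}
\phi_\Omega\big((1+\varepsilon)x+C_\varepsilon\big)\le(1+\varepsilon)\,\phi_\Omega(x)+C_\varepsilon/\Omega .
\end{equation}
The last term is negligible compared with $\Omega^{-3/4}$. By operator monotonicity, Eq.~\eqref{limform} therefore also holds with $G(\kappa)$.

It follows that the spectral measure $\nu_m$ of $G(\kappa)$ in the vector $V\psi_m$ obeys Eq.~\eqref{K1}, with the same $b$ for all $m$. The identity~\eqref{ident} also holds in the limiting theory. The probability of $\omega>\Omega$, given the initial state $\psi_m$, is thus
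\begin{equation}
\delta_\kappa^2\int_{x>\Omega+\gamma_m}\frac{\nu_m(dx)}{(x-\gamma_m)^2}\approx\frac3{11}\,b\,\delta_\kappa^2\,\Omega^{-11/4},
\end{equation}
as one sees by integrating by parts. The argument that led to Eq.~\eqref{unitail} bounds the left side by $C\Omega^{-11/4}\|G(0)^{5/4}\psi_m\|^2$. By Eq.~\eqref{regular}, we may therefore sum over $m$ using dominated convergence. Inserting Eqs.~\eqref{KV} and~\eqref{bval} proves (ii).

In particular, the absolute moments of ${\cal P}$ are infinite for $k\ge11/4$. Weak convergence and Fatou's lemma then give $\langle|\omega|^k\rangle\to\infty$ for these $k$. This completes (iii).

\subsubsection{The third and higher moments.}

Equations~\eqref{dcomm} and~\eqref{m1} give
\begin{equation}
S_L\approx\frac4\pi\,\frac{L^{-11/4}}{\Delta^3}\approx\frac{32}{\pi^4}\,L^{1/4}.
\end{equation}
This diverges, so Eq.~\eqref{third} yields Eq.~\eqref{w3cqt}. By Eq.~\eqref{unitail}, the outcomes with $|\omega|\le\varepsilon L$ contribute at most $C(\varepsilon L)^{1/4}$ to $\langle|\omega|^3\rangle$. For small fixed $\varepsilon$, the outcomes with $|\omega|>\varepsilon L$ must therefore contribute at least $C'L^{1/4}$. For $k\ge3$ this implies $\langle|\omega|^k\rangle\ge C'L^{k-11/4}$, which completes (iv).

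The higher moments are thus sensitive to rare outcomes in which the system absorbs an energy of the order of the exchange coupling. The numerical tests of Ref.~\cite{NRV} concerned the characteristic function and the first two moments. These quantities do scale, by (i) and (iii).

\subsection{Work statistics at the first-order transitions}
\label{sec:foqt}

We now fix $0<g<1$. The scaled field is $\kappa=2m_0\lambda L/\Delta$~\cite{CNPV}, where $m_0=(1-g^2)^{1/8}$, so that $V_L=M/(2m_0L)$. For all $\kappa_0$, $\kappa$ and $\tau\ge0$, we prove the following statements.

\begin{itemize}
\item[(v)] For every protocol of bounded variation, ${\cal P}_L$ converges weakly to the work distribution of the two-level system used in Ref.~\cite{NRV}.

\item[(vi)] After a sudden quench with $\kappa\ne\kappa_0$, the moment of order $k$ scales for $0<k\le2$. For every $k>2$, the ratio $\langle|W|^k\rangle/\Delta^k$ diverges exponentially in $L$. In particular,
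\begin{equation}
\langle W^3\rangle\approx\frac{g\,m_1(g)}{2m_0^2}\,(\kappa-\kappa_0)^2\,\frac{\Delta^2}L .
\label{w3foqt}
\end{equation}
\end{itemize}

We use three exact facts about $H_c$. The gap $\Delta$ is exponentially small in $L$, and all levels other than $|0\rangle$ and $|1\rangle$ lie above them by at least a constant~\cite{Pfeuty,CJ}. The states $|0\rangle$ and $|1\rangle$ have opposite parity under spin reversal. With a suitable choice of phase, $\langle1|\sigma_x^{(3)}|0\rangle\to m_0$~\cite{Gehlen,Iorgov}.

We label the states by increasing energy. Condition (a) holds because $V_L$ is uniformly bounded. For $2\le\alpha<2^L$ we have $e^L_\alpha\ge C/\Delta\ge C'L^2\ge C'(\ln\alpha)^2$, which gives (b). The space ${\cal H}$ is two-dimensional, and (c) holds with
\begin{equation}
K=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad V=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
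This proves (v).

For the second moment, we apply the sum rule~\eqref{dcomm} to the states $\alpha=0,1$:
\begin{equation}
\sum_{\alpha'}(e^L_{\alpha'}-e^L_\alpha)\,|\langle\alpha'|V_L|\alpha\rangle|^2\le\frac C{L\Delta}.
\end{equation}
Since $e^L_{\alpha'}\ge C/\Delta$ for $\alpha'\ge2$, these states carry a total weight $O(1/L)$. Hence $\langle\alpha|V_L^2|\alpha\rangle\to1/4$, while $\langle0|V_L^2|1\rangle=0$ by parity. Because $V_L$ is bounded and $\rho_L\to\rho$ in trace norm, Eq.~\eqref{m23} gives $\langle\omega^2\rangle\to\delta_\kappa^2/4$. This is the two-level value, so all moments with $k\le2$ scale.

On the other hand, Eqs.~\eqref{dcomm} and~\eqref{m1} give $S_L\approx g\,m_1/(2m_0^2L\Delta)$. Equation~\eqref{third} then yields Eq.~\eqref{w3foqt}. Every outcome satisfies $|\omega|\le CL/\Delta$. For $2<k\le3$ it follows that
\begin{equation}
\langle|\omega|^k\rangle\ge(CL/\Delta)^{k-3}\,\langle\omega^3\rangle\ge C'\,L^{k-4}\,\Delta^{2-k}.
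\end{equation}
For $k>3$, Jensen's inequality gives $\langle|\omega|^k\rangle\ge\langle\omega^3\rangle^{k/3}$. Both bounds grow exponentially, which proves (vi). The two-level truncation is thus asymptotically exact for the distribution, but not for any moment beyond the second.

\section{Results for the hard-core Bose-Hubbard ring}
\label{sec:bh}

\subsection{The model and its scaling limit}

For hard-core bosons on a ring, at the vacuum-to-superfluid transition, we have
\begin{equation}
H_c=N-\frac12\sum_x(b_x^\dagger b_{x+1}+b^\dagger_{x+1}b_x),\qquad M=\frac12\sum_x(b_x+b_x^\dagger),
\end{equation}
where $N=\sum_xn_x$ and $n_x=b_x^\dagger b_x$. The vacuum is degenerate with the lowest one-particle state, so we take $\Delta=L^{-2}$ as the unit of energy. The scaled field is $\kappa=\lambda L^{5/2}$~\cite{NRV}, so that $V_L=M/\sqrt L$. We assume that $\tau>0$ or $\kappa_0\ne0$. We show that ${\cal P}_L$ then converges weakly for every protocol of bounded variation.

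For ordered positions $x_1<\dots<x_N$, the eigenfunctions of $H_c$ are the determinants $L^{-N/2}\det[e^{iq_jx_l/L}]$~\cite{Girardeau,LSM}. The momenta $q_j\in(-\pi L,\pi L]$ are distinct. They are even multiples of $\pi$ for odd $N$, and odd multiples of $\pi$ for even $N$. The eigenvalues of $K_L$ are $L^2\sum_j[1-\cos(q_j/L)]$. They tend to $\frac12\sum_jq_j^2$ and are at least $2\pi^{-2}\sum_jq_j^2$. This gives condition (b), and also $N^3\le C(K_L+1)$.

Let $B=L^{-1/2}\sum_xb_x$. Then $B^\dagger B\le N$ and $[B,B^\dagger]=1-2N/L\le1$. Hence
\begin{equation}
V_L^2\le\tfrac12(B^\dagger B+BB^\dagger)\le N+\tfrac12,
\end{equation}
which gives (a). A matrix element of $B$ between two fixed eigenstates is a Riemann sum of a bounded, piecewise continuous function, which gives (c). In the limit, $K$ describes impenetrable bosons on a ring of unit length, and $V$ is half the integral of the boson field plus its adjoint.

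It remains to check nondegeneracy for $\tau=0$. Conjugation by $(-1)^N$ allows us to take $\kappa_0>0$. In the position representation, $(K+a)^{-1}$ has a strictly positive kernel in each sector of fixed $N$. The operator $V$ preserves positivity and connects neighboring sectors. The Neumann series for $[K(\kappa_0)+a]^{-1}$ is therefore positivity improving, and the ground state is nondegenerate by the Perron-Frobenius theorem~\cite{RS}.

\subsection{The third moment}

After a sudden quench with $\kappa\ne\kappa_0$, the conjecture~\eqref{conj} would give $\langle W^3\rangle\sim L^{-6}$. We find instead
\begin{equation}
\langle W^3\rangle\approx{\cal N}(\kappa_0,\tau)\,(\kappa-\kappa_0)^2\,L^{-5},
\label{w3bh}
\end{equation}
where ${\cal N}={\rm Tr}(\rho N)$ is the limiting mean particle number. It is positive, because $\rho$ is not the vacuum.

To derive this, set $N_2=\sum_xn_xn_{x+1}$ and $B_2=\sum_xb_xb_{x+1}$. In spin language, $H_c-N_2$ is the sum of the singlet projectors on the bonds. It is therefore nonnegative and commutes with $M$. Evaluating the double commutator of $N_2$ gives
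\begin{equation}
[M,[H_c,M]]=2N-H_c-2N_2-\tfrac12(B_2+B_2^\dagger).
\end{equation}
In the initial state, $\langle N_2\rangle\le\langle H_c\rangle=O(L^{-2})$. The Cauchy-Schwarz inequality gives $|\langle B_2\rangle|^2\le L\langle N_2\rangle=O(L^{-1})$. Finally $\langle N\rangle\to{\cal N}$, because $\rho_L\to\rho$ and $\langle N^3\rangle$ is bounded. Thus $S_L\approx{\cal N}L$, and Eq.~\eqref{third} gives Eq.~\eqref{w3bh}.

\section{Summary and outlook}
\label{sec:summary}

We have proved that the work distribution has a DFSS limit at the continuous and first-order transitions of the Ising ring, and at the vacuum-to-superfluid transition of hard-core bosons on a ring. This establishes the conjecture of Ref.~\cite{NRV} for these systems, including finite temperatures and time-dependent protocols. For the critical Ising ring, the proof also shows that the low-energy spectrum, the Gibbs states and the real-time evolution converge to those of the magnetically perturbed CFT.

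The conjectured scaling of all moments does not hold. After a sudden quench of the Ising ring, the moments scale precisely for $k<11/4$ at the CQT, and precisely for $k\le2$ at the FOQTs. The two failures are of different kinds. At the CQT the scaling function itself has the heavy tail~\eqref{tail}, whose amplitude depends only on $\kappa-\kappa_0$. At the FOQTs the scaling function has bounded support, and the higher moments come from a weight that disappears in the limit. The third moments are given by Eqs.~\eqref{w3cqt}, \eqref{w3foqt} and~\eqref{w3bh}. Tests of DFSS in these systems should therefore use the characteristic function or the low moments.

Part of the analysis extends to the Ising model in $d$ dimensions. By Eq.~\eqref{opbound}, condition (a) holds on any lattice for $V_L=M/\langle0|M^2|0\rangle^{1/2}$. At zero temperature, this condition alone suffices for Eq.~\eqref{third}. If one assumes the standard equilibrium laws $\Delta\sim L^{-1}$, $\langle0|M^2|0\rangle\sim L^{d+1-\eta}$ and $\sum_x\langle\sigma^{(1)}_x\rangle\sim L^d$, with $\eta>0$, it follows that $\langle W^3\rangle/\Delta^3\sim L^\eta$. The violation of scaling would then measure the anomalous dimension directly. We have not proved these equilibrium laws, or conditions (b) and (c), for $d>1$.

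We have also left open the rate of convergence to the DFSS limit, the exact moment threshold for the Bose-Hubbard ring, and the quenches of trapping potentials considered in Ref.~\cite{NRV}. Our results on tails and moments concern sudden quenches only. For continuous ramps one expects lighter tails, as found in Gaussian theories~\cite{QXQ}, and the estimate~\eqref{uv} may help to determine them.

\section*{References}

\begin{thebibliography}{99}

\bibitem{PSSV} Polkovnikov A, Sengupta K, Silva A and Vengalattore M, {\it Colloquium: Nonequilibrium dynamics of closed interacting quantum systems}, 2011 Rev. Mod. Phys. {\bf 83} 863

\bibitem{TLH} Talkner P, Lutz E and H\"anggi P, {\it Fluctuation theorems: Work is not an observable}, 2007 Phys. Rev. E {\bf 75} 050102(R)

\bibitem{CHT} Campisi M, H\"anggi P and Talkner P, {\it Colloquium: Quantum fluctuation relations: Foundations and applications}, 2011 Rev. Mod. Phys. {\bf 83} 771

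\bibitem{Silva} Silva A, {\it Statistics of the work done on a quantum critical system by quenching a control parameter}, 2008 Phys. Rev. Lett. {\bf 101} 120603

\bibitem{Dorner} Dorner R, Clark S R, Heaney L, Fazio R, Goold J and Vedral V, {\it Extracting quantum work statistics and fluctuation theorems by single-qubit interferometry}, 2013 Phys. Rev. Lett. {\bf 110} 230601

\bibitem{NRV} Nigro D, Rossini D and Vicari E, {\it Scaling properties of work fluctuations after quenches at quantum transitions}, 2018 arXiv:1810.04614

\bibitem{PRV} Pelissetto A, Rossini D and Vicari E, {\it Dynamic finite-size scaling after a quench at quantum transitions}, 2018 Phys. Rev. E {\bf 97} 052148

\bibitem{RV} Rossini D and Vicari E, {\it Coherent and dissipative dynamics at quantum phase transitions}, 2021 Phys. Rep. {\bf 936} 1

\bibitem{DGP} De Grandi C, Gritsev V and Polkovnikov A, {\it Quench dynamics near a quantum critical point}, 2010 Phys. Rev. B {\bf 81} 012303

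\bibitem{Fei} Fei Z, Freitas N, Cavina V, Quan H T and Esposito M, {\it Work statistics across a quantum phase transition}, 2020 Phys. Rev. Lett. {\bf 124} 170603; see the supplemental material in arXiv:2002.07860

\bibitem{QXQ} Qiao Y, Xu R and Quan H T, {\it Crossover of scaling behaviors of work cumulants in a driven Gaussian field theory}, 2026 arXiv:2609.36476; see also {\it A field-theoretic framework for work statistics and universal scaling in non-equilibrium phase transitions}, 2026 arXiv:2606.30503

\bibitem{DGM} Das S R, Galante D A and Myers R C, {\it Universality in fast quantum quenches}, 2014 arXiv:1411.7710

\bibitem{DS} Dymarsky A and Smolkin M, {\it Universality of fast quenches from the conformal perturbation theory}, 2017 arXiv:1709.08654

\bibitem{CGN} Camia F, Garban C and Newman C M, {\it Planar Ising magnetization field II. Properties of the critical and near-critical scaling limits}, 2016 Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 52} 146

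\bibitem{Liu} Liu Y, {\it Spin-operator form factors of the critical Ising chain and their finite volume scaling limits}, 2026 arXiv:2601.00751

\bibitem{YZ} Yurov V P and Zamolodchikov Al B, {\it Truncated-fermionic-space approach to the critical 2D Ising model with magnetic field}, 1991 Int. J. Mod. Phys. A {\bf 6} 4557

\bibitem{Rakovszky} Rakovszky T, Mesty\'an M, Collura M, Kormos M and Tak\'acs G, {\it Hamiltonian truncation approach to quenches in the Ising field theory}, 2016 Nucl. Phys. B {\bf 911} 805

\bibitem{RS} Reed M and Simon B, {\it Methods of Modern Mathematical Physics}, vols. I, II and IV (1972--1978 Academic Press, New York)

\bibitem{Pfeuty} Pfeuty P, {\it The one-dimensional Ising model with a transverse field}, 1970 Ann. Phys. {\bf 57} 79

\bibitem{GJ} Glimm J and Jaffe A, {\it The $\lambda\phi^4_2$ quantum field theory without cutoffs. IV. Perturbations of the Hamiltonian}, 1972 J. Math. Phys. {\bf 13} 1568

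\bibitem{Newman} Newman C M, {\it Gaussian correlation inequalities for ferromagnets}, 1975 Z. Wahrsch. Verw. Gebiete {\bf 33} 75

\bibitem{Simon} Simon B, {\it Correlation inequalities and the mass gap in $P(\phi)_2$. I}, 1973 Commun. Math. Phys. {\bf 31} 127

\bibitem{GRS} Guerra F, Rosen L and Simon B, {\it Correlation inequalities and the mass gap in $P(\phi)_2$. III}, 1975 Commun. Math. Phys. {\bf 41} 19

\bibitem{FKG} Fortuin C M, Kasteleyn P W and Ginibre J, {\it Correlation inequalities on some partially ordered sets}, 1971 Commun. Math. Phys. {\bf 22} 89

\bibitem{GHS} Griffiths R B, Hurst C A and Sherman S, {\it Concavity of magnetization of an Ising ferromagnet in a positive external field}, 1970 J. Math. Phys. {\bf 11} 790

\bibitem{LSM} Lieb E, Schultz T and Mattis D, {\it Two soluble models of an antiferromagnetic chain}, 1961 Ann. Phys. {\bf 16} 407

\bibitem{HK} Hastings M B and Koma T, {\it Spectral gap and exponential decay of correlations}, 2006 Commun. Math. Phys. {\bf 265} 781

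\bibitem{NS} Nachtergaele B and Sims R, {\it Lieb-Robinson bounds and the exponential clustering theorem}, 2006 Commun. Math. Phys. {\bf 265} 119

\bibitem{LR} Lieb E H and Robinson D W, {\it The finite group velocity of quantum spin systems}, 1972 Commun. Math. Phys. {\bf 28} 251

\bibitem{BGT} Bingham N H, Goldie C M and Teugels J L, {\it Regular Variation} (1987 Cambridge University Press, Cambridge)

\bibitem{BPZ} Belavin A A, Polyakov A M and Zamolodchikov A B, {\it Infinite conformal symmetry in two-dimensional quantum field theory}, 1984 Nucl. Phys. B {\bf 241} 333

\bibitem{DMS} Di Francesco P, Mathieu P and S\'en\'echal D, {\it Conformal Field Theory} (1997 Springer, New York)

\bibitem{CNPV} Campostrini M, Nespolo J, Pelissetto A and Vicari E, {\it Finite-size scaling at first-order quantum transitions}, 2014 Phys. Rev. Lett. {\bf 113} 070402

\bibitem{CJ} Cabrera G G and Jullien R, {\it Role of boundary conditions in the finite-size Ising model}, 1987 Phys. Rev. B {\bf 35} 7062

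\bibitem{Gehlen} von Gehlen G, Iorgov N, Pakuliak S, Shadura V and Tykhyy Yu, {\it Form-factors in the Baxter-Bazhanov-Stroganov model II: Ising model on the finite lattice}, 2008 J. Phys. A {\bf 41} 095003

\bibitem{Iorgov} Iorgov N, Shadura V and Tykhyy Yu, {\it Spin operator matrix elements in the quantum Ising chain: fermion approach}, 2010 arXiv:1011.2603

\bibitem{Girardeau} Girardeau M, {\it Relationship between systems of impenetrable bosons and fermions in one dimension}, 1960 J. Math. Phys. {\bf 1} 516

\end{thebibliography}

\end{document}
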